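# Binding of Fractional Charges in Polyacetylene

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schrieffer's counting argument shows that a bond removed from polyacetylene can break into two domain walls, each carrying half its charge. I prove that in the ground state of the Su–Schrieffer–Heeger chain the two halves do not come apart, at any coupling strength. A doubly charged ring has one localized defect, whose energy lies strictly below that of two isolated walls. This reverses the prediction of the continuum theory. The cause is a lattice distortion that reaches farther than the wall's zero mode. The result extends to general elastic laws under an explicit criterion, which becomes an equality for the integrable Toda spring.

A domain wall in a dimerized chain carries half a unit of fermion number for each spin direction [1, 2]. The quickest route to this fact is Schrieffer's counting argument, which Wilczek's survey [3] takes as the prototype of charge fractionalization. One deletes a bond and rearranges the others, and two walls appear, sharing the missing charge.

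Counting shows that the charge is allowed to divide. Whether it does so in the state of lowest energy is a dynamical question, and the accepted answer is yes. Lin-Liu and Maki found variationally that walls of equal charge repel [4], and the continuum theory agrees [5, 6]. Horovitz noticed that a finite momentum cutoff in that theory adds an attraction inversely proportional to the distance, but later found it usually outweighed by acoustic phonons [6].

For the lattice model, the rigorous results closest to ours concern the neutral ground state and single defects. Kennedy and Lieb proved dimerization [7], and Lieb and Nachtergaele treated general elastic laws [8]. Garcia Arroyo and Séré constructed walls [9]. Gontier, Kouandé and Séré proved that their tails decay exponentially, and raised the interaction between walls as a problem for further study [10].

Here I show that on the lattice two like-charged walls always bind. The proof is variational and uses no expansion in the coupling.

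## 1. A Criterion for Binding

Let bond $j$ join sites $j$ and $j+1$. Its hopping $t_j$ lies in a compact interval $I\subset[0,\infty)$ and costs elastic energy $U(t_j)$. The function $U$ is continuous on $I$ and $C^2$ in its interior. As in [7–10], the hoppings are independent classical variables. The electrons have spin ½ and one-body Hamiltonian $T$, with $T_{j,j+1}=T_{j+1,j}=t_j$.

A neutral ring of even length $L$ has energy $\sum_jU(t_j)-\mathrm{Tr}|T|$. Adding or removing two electrons costs a further $2\sigma$, where $\sigma$ is the distance from zero to the spectrum of $T$. Let $F_L$ be the minimum of this charged energy over the hoppings.

An infinite chain with alternating hoppings $s,s'$ has energy per site

$$w(s,s')=\frac{U(s)+U(s')}2-\frac1{2\pi}\int_0^{2\pi}|s+s'e^{ik}|\,dk. \tag{1}$$

We assume that the chain dimerizes, in the following sense.

**(H)** The minimum $w_0$ of $w$ is attained only at $(a,c)$ and $(c,a)$, where $a>c$ are interior points of $I$. The Hessian there is positive definite.

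Vacuum $A$ has hopping $a$ on even bonds and $c$ on odd bonds. Vacuum $B$ is the reverse. A *wall* is a configuration tending to $A$ on the left and $B$ on the right, or vice versa. Section 3 defines the excess energy $\mathcal E(t)\ge0$ of an infinite neutral chain. Put

$$E_1=\inf_{\text{walls}}\mathcal E(t),\qquad E_2=\inf_{t\to A\text{ at both ends}}\big[\mathcal E(t)+2\sigma(t)\big].$$

An isolated wall takes up its charge in a zero mode, at no cost. So $2E_1$ is the energy of two free fractional charges.

Define three stiffnesses,

$$\mu_s=U''(s)+\frac{U'(s)}s\quad(s=a,c),\qquad \bar\mu=2\,\frac{aU'(a)-cU'(c)}{a^2-c^2}. \tag{2}$$

We will see that (H) makes them positive.

**Theorem.** *Assume (H) and*

$$\frac1{\mu_a}+\frac1{\mu_c}>\frac2{\bar\mu}. \tag{3}$$

*Then:*

1. *$E_2<2E_1$.*
2. *The infimum $E_2$ is attained, and the minimizer holds its charge in an exponentially localized level.*
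3. *$F_L-Lw_0\to E_2$ along even $L$. For every $\eta>0$ there is an $N$ such that, for all large even $L$, every ground state with $L\pm2$ electrons lies within $\eta$ of a single vacuum outside an arc of $N$ bonds.*

*For the Su–Schrieffer–Heeger spring $U(t)=\frac\kappa2(t-b)^2$, both hypotheses hold for all $\kappa,b>0$.*

## 2. Polyacetylene and the Competition of Two Tails

Let us check the last assertion first. Take $I=[0,t_{\max}]$ with $t_{\max}>b+2/\kappa$. This cutoff does not affect the ground states, because changing one hopping by $\delta$ changes the electronic energy by at most $2|\delta|$.

Writing $s,s'=W\pm\delta$, we have

$$w=\frac\kappa2(W^2+\delta^2+b^2)-\kappa bW-\frac4\pi\int_0^{\pi/2}\sqrt{W^2\cos^2\vartheta+\delta^2\sin^2\vartheta}\,d\vartheta. \tag{4}$$

As a function of $(W^2,\delta^2)$ this is convex and coercive on the quadrant, with positive definite Hessian in the interior. Its inward derivative is $-\infty$ on both axes, so it has a unique minimum, which is interior.

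Only the term $-\kappa bW$ breaks the symmetry $W^2\leftrightarrow\delta^2$. It therefore forces $W\ge|\delta|$ at the minimum. It also makes the two partial derivatives unequal on the diagonal, so $W>|\delta|>0$. This proves (H).

The stiffnesses are

$$\mu_s=2\kappa-\frac{\kappa b}s,\qquad\bar\mu=2\kappa-\frac{2\kappa b}{a+c}. \tag{5}$$

Since $1/a+1/c>4/(a+c)$, the arithmetic mean of $\mu_a$ and $\mu_c$ is less than $\bar\mu$. So is their harmonic mean, and that is (3).

Two other springs are instructive.

- A harmonic spring with exponentially varying hopping has $U=\frac\kappa2\log^2(t/b)$. Condition (3) reads $a^2+c^2>(a^2-c^2)/\log(a/c)$, which is always true. The theorem applies whenever (H) holds.
- The Toda spring $U=\frac\kappa2t^2-P\log t$ is the integrable case of Brazovskii, Dzyaloshinskii and Krichever [11]. Here $\mu_a=\mu_c=\bar\mu=2\kappa$, so it lies exactly on the boundary of (3).

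The following heuristic picture guides the proof. Put $\rho=c/a$. The density of a zero mode falls off as $\rho^n$, so two walls at distance $2n$ split their levels by an amount of order $\rho^n$. A neutral pair gains this energy, and a doubly charged pair gives it back. That leaves electronic effects of order roughly $\rho^{2n}$.

The walls also attract through the overlap of their lattice distortions. If the distortion falls off more slowly than $\rho^n$, this attraction eventually wins. Section 4 shows that (3) forces such a slow tail, and Section 5 controls the cancellation.

## 3. The Energy of an Infinite Chain

### 3.1 Transfer Matrices

For $\omega>0$ let $D_{m,n}=\det(\omega+iT_{m,n})$, where $T_{m,n}$ describes the open piece with sites $m+1,\dots,n$. The spectrum is symmetric, which gives Coulson's formula [12]

$$\mathrm{Tr}|T_{m,n}|=\frac2\pi\int_0^\infty\log\frac{D_{m,n}}{\omega^{n-m}}\,d\omega. \tag{6}$$

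All frequency integrals run over $(0,\infty)$ unless indicated.

Cut a chain at bond $j$. Let $y_j$ be $t_j$ times the diagonal element of $(\omega+iT)^{-1}$ at the last site of the left part. Define $x_j$ likewise at the first site of the right part. Then

$$y_j=\frac{t_j}{\omega+t_{j-1}y_{j-1}},\qquad x_j=\frac{t_j}{\omega+t_{j+1}x_{j+1}}, \tag{7}$$

and $0\le x_j,y_j\le t_j/\omega$. For a finite piece,

$$D_{m,l}=D_{m,j}D_{j,l}\,(1+x_jy_j),\qquad p_j\equiv\tfrac12t_j\frac{\partial\log D_{m,l}}{\partial t_j}=\frac{x_jy_j}{1+x_jy_j}. \tag{8}$$

The last expression defines $p_j$ for infinite chains too.

Introduce

$$X(s,s')=\begin{pmatrix}\omega&s'\\ s&0\end{pmatrix},\qquad P_{m,n}=X(t_m,t_{m+1})\cdots X(t_{n-1},t_n).$$

The three-term recursion for determinants gives

$$P_{m,n}=D_{m,n}\begin{pmatrix}1&y_n\\ x_m&x_my_n\pm t_mt_nG^2\end{pmatrix}. \tag{9}$$

Here $x_m,y_n$ are computed within the piece, and $G=t_{m+1}\cdots t_{n-1}/D_{m,n}$ is the modulus of its end-to-end resolvent element. The entries of $P_{m,n}$ obey $1\le\|P_{m,n}\|/D_{m,n}\le1+C/\omega^2$.

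At fixed $\omega$ the resolvent is a uniform limit of polynomials in $T$. Hence $x_j$ and $y_j$ are continuous under pointwise convergence of the hoppings, and $G\to0$ as $n-m\to\infty$. The bounds just given dominate the frequency integrals, so these limits can be taken under the integral sign.

The useful feature of $X$ is that $X(s',s)=X(s,s')^{\mathsf T}$. The growth rate of an alternating product is therefore just the norm $\|X(s,s')\|$. This suggests assigning to a window the energy

$$\mathcal E_{m,n}=\sum_{j=m}^{n-1}\Big[\frac{U(t_j)+U(t_{j+1})}2-w_0\Big]-\frac2\pi\int\log\frac{\|P_{m,n}\|}{\omega^{n-m}}\,d\omega. \tag{10}$$

The preceding remark and submultiplicativity of the norm give

$$\mathcal E_{j,j+1}=w(t_j,t_{j+1})-w_0\ge0,\qquad \mathcal E_{m,l}\ge\mathcal E_{m,n}+\mathcal E_{n,l}. \tag{11}$$

This is a local form of the period-two bounds of [7, 8].

Define $\mathcal E(t)$ as the increasing limit of $\mathcal E_{m,n}$. It is invariant under translations and reflections, and vanishes only at $A$ and $B$. A chain of finite energy tends to a vacuum at each end.

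In a vacuum everything is explicit. Put $\lambda=\|X(a,c)\|$, $\tau=ac/\lambda^2$ and $Q=ac(\tau^{-1}-\tau)$. Then

$$\tau+\tau^{-1}=\frac{\omega^2+a^2+c^2}{ac},\qquad Q^2=\big(\omega^2+(a+c)^2\big)\big(\omega^2+(a-c)^2\big).$$

In particular $\tau<\rho$ for $\omega>0$. On a bond with hopping $s$ we have $x_j=y_j\equiv x_s$, where $(1,x_s)$ is the leading eigenvector of $X(s,s')X(s',s)$. Diagonalizing gives

$$x_ax_c=\tau,\qquad1-p_s=\frac{\lambda^2-s^2}Q,\qquad p_s(1-p_s)=\frac{\omega^2s^2}{Q^2}. \tag{12}$$

For any chain tending to vacua at both ends, (6) and (9) now yield

$$\mathcal E(t)=\lim_{m\to-\infty,\;n\to\infty}\Big[\sum_{m<j<n}U(t_j)-\mathrm{Tr}|T_{m,n}|-(n-m)w_0+\beta_m+\beta_n\Big]. \tag{13}$$

The end correction is $\beta=\frac12U(s)-\frac1\pi\int\log(1+x_s^2)\,d\omega$, where $s$ is the vacuum hopping at the cut. When both ends agree, $\mathcal E$ is thus the ordinary energy difference from the vacuum.

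### 3.2 Minimal Walls

Fix $\eta<(a-c)/2$. Call $j$ *good* if $(t_j,t_{j+1})$ lies within $\eta$ of the corresponding pair in $A$ or $B$, and *bad* otherwise. Consecutive good indices belong to the same vacuum. By (11), each bad index costs at least a fixed positive energy.

This gives a **splitting principle**, an elementary case of concentration-compactness [13]. Take a sequence of chains, or of growing windows, with bounded energy. Along a subsequence the bad indices form a fixed number of clusters, with bounded diameters and diverging separations, and the hoppings converge around each cluster. By (11), the energies of these limits add up to at most the lower limit of the original energies. A limit is a wall exactly when the vacuum changes across its cluster.

In a minimizing sequence of walls, some cluster must change the vacuum. Hence $E_1$ is attained.

We will need an upper bound on $E_1$. Make a sharp wall by repeating one bond $s$ of the vacuum. This inserts a factor $X(s,s)$ in the product. By (12), its expectation in the unit vector along $(1,x_s)$ is $\omega(\lambda^2+s^2)/Q$. Add the energies for $s=a$ and $s=c$, using

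$$(\lambda^2+a^2)(\lambda^2+c^2)=\lambda^2(\omega^2+2a^2+2c^2).$$

The elastic terms cancel, and we find

$$2E_1\le\frac2\pi\int\log\frac{Q^2}{\omega^2(\omega^2+2a^2+2c^2)}\,d\omega=4a-2\sqrt{2a^2+2c^2}<2(a-c). \tag{14}$$

Next, order configurations by declaring $t\preceq t'$ if $(-1)^j(t'_j-t_j)\ge0$ for all $j$. Thus $B\preceq A$. By (7), $p_j$ increases with the hoppings at even distance from $j$ and decreases with those at odd distance. The dependence is strict when all hoppings are positive. So $(-1)^jp_j$ is increasing for $\preceq$, and $\log D$ is supermodular. By (6) and (13),

$$\mathcal E(t\vee t')+\mathcal E(t\wedge t')\le\mathcal E(t)+\mathcal E(t').$$

We use this as in Aubry's theory of commensurate ground states [14]. Let $t$ be a minimal wall from $A$ to $B$, and take $t'=B$. Then $t\vee B$ is a wall, so it costs at least $E_1$. Therefore $\mathcal E(t\wedge B)=0$, and $t\wedge B=B$. Repeating the argument with $A$ gives

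$$B\preceq t\preceq A. \tag{15}$$

In particular, all hoppings of $t$ lie in $[c,a]$. Varying one of them in (13), and using (8), we obtain the gap equation

$$t_jU'(t_j)=\frac4\pi\int p_j\,d\omega. \tag{16}$$

The vacua satisfy it too.

## 4. Vacuum Polarization and the Slow Tail

Fix this minimal wall $t$ for the next two sections. Its distortion relative to $B$ is $\epsilon_j=(-1)^j(t_j-B_j)$. This is nonnegative by (15), and tends to zero on the right.

In fact every $\epsilon_j$ is strictly positive. If $\epsilon_j=0$, the left sides of (16) for $t$ and $B$ would agree, whereas strict monotonicity makes the right sides differ.

We first compute the response of the vacuum $B$. For $k<j$, iterating (7) gives $\partial\log y_j/\partial t_k=2(-\tau)^{j-k}/t_j$. The same formula with $|j-k|$ holds for $x_j$ when $k>j$. With (8) and (12), we obtain for every $k$

$$\frac{\partial p_j}{\partial t_k}=2t_j\,(-\tau)^{|j-k|}\,\frac{\omega^2}{Q^2}. \tag{17}$$

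Write $\mu_j=\mu_{B_j}$. The linearized gap equation is then $\mu_j\epsilon_j=\sum_kK(j-k)\epsilon_k$, with the positive kernel

$$K(d)=\frac8\pi\int\frac{\omega^2\tau^{|d|}}{Q^2}\,d\omega. \tag{18}$$

On sequences $g_jr^j$, with $g$ of period two, $K$ acts as a symmetric $2\times2$ matrix $\hat K(r)$. Its diagonal entries are $\sum_{d\text{ even}}K(d)r^d$, and its off-diagonal entries are the corresponding sum over odd $d$. Put $M=\mathrm{diag}(\mu_c,\mu_a)$. Two values of $r$ matter.

**At $r=1$**, summing (17) over each sublattice shows that $M-\hat K(1)$ is twice the Hessian of $w$, up to the sign of the off-diagonal entries. It is positive definite by (H). Its lowest eigenvector has positive entries, so there is a positive sequence $h$ of period two with

$$\mu_jh_j>\sum_kK(j-k)h_k. \tag{19}$$

In particular $\mu_a,\mu_c>0$.

**At $r=\rho$**, use

$$\sum_d\tau^{|d|}r^d=\frac{\tau^{-1}-\tau}{\tau+\tau^{-1}-r-r^{-1}}$$

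with $r=\pm\rho$. The eigenvalues of $\hat K(\rho)$ on $(1,1)$ and $(1,-1)$ are respectively

$$\frac8\pi\int\frac{d\omega}Q\qquad\text{and}\qquad\frac8\pi\int\frac{\omega^2\,d\omega}{Q\,(\omega^2+2a^2+2c^2)}. \tag{20}$$

Both are positive. The first is exactly $\bar\mu$, as one sees by subtracting the two vacuum gap equations and using $p_a-p_c=(a^2-c^2)/Q$.

Now take $v=(1/\mu_c,1/\mu_a)$ and $S=1/\mu_c+1/\mu_a$. Condition (3) gives

$$v\cdot\hat K(\rho)v\ge\tfrac12\bar\mu S^2>S=v\cdot Mv.$$

Thus $\hat K(\rho)-M$ has a positive eigenvalue. This is the only use we make of (3).

To pass to the nonlinear equation, we truncate. Define $K_R(d)$ by restricting (18) to $1/R\le\omega\le R$ and $|d|\le R$, and multiplying by $1-1/R$. For large $R$, and some $r\in(\rho,1)$ close to $\rho$, the matrix $\hat K_R(r)-M$ still has a positive eigenvalue. Its top eigenvector $g$ is positive, so $\chi_j=g_jr^j$ satisfies

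$$\mu_j\chi_j\le\sum_kK_R(j-k)\chi_k. \tag{21}$$

The true distortion satisfies the opposite inequality for all $j$ beyond some $j_0$:

$$\mu_j\epsilon_j\ge\sum_kK_R(j-k)\epsilon_k. \tag{22}$$

To see this, subtract (16) for $B$ from (16) for $t$, and multiply by $(-1)^j$. The left side is $B_j(\mu_j+o(1))\epsilon_j$. The integrand on the right is nonnegative, and it can only decrease if we replace $t_k$ by $B_k$ for $|k-j|>R$. Make this replacement, and keep only $1/R\le\omega\le R$.

What remains is a smooth function of $2R+1$ nonnegative variables $\epsilon_k$, which vanishes at the origin. Its gradient there is strictly positive and is given by (17). It therefore equals its linear part times $1+o(1)$. The factor $1-1/R$ absorbs both errors, proving (22).

Choose $\gamma>0$ so that $z=\epsilon-\gamma\chi$ is nonnegative for $j_0-R\le j<j_0$. Suppose $z$ is negative somewhere beyond this range. Since $z_j\to0$, the ratio $z_j/h_j$ then attains a negative minimum $-m$ at some $j\ge j_0$. There (19), (21) and (22) give

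$$-m\mu_jh_j\ge\sum_kK_R(j-k)z_k\ge-m\sum_kK_R(j-k)h_k>-m\mu_jh_j,$$

a contradiction. Hence $\epsilon_j\ge\gamma\chi_j$ for $j\ge j_0$, and

$$\rho_*\equiv\limsup_{j\to\infty}\epsilon_j^{1/j}\in(\rho,1]. \tag{23}$$

## 5. Zero Modes and Mirror Walls

Let $n$ be large and even, so that bond $n$ is a weak bond in the tail. Reflect through this bond, in the manner of [8]. Keeping the left half gives a configuration $t^-$ with two walls, which tends to $A$ at both ends. Keeping the right half gives $t^+$, a small distortion of $B$. Our trial state is $t^-$.

Apply (8) and (13) to $t^-$, $t^+$ and $t$. The elastic energies and end corrections cancel. Since $(1+x^2)(1+y^2)=(1+xy)^2+(y-x)^2$, we get the exact identity

$$\mathcal E(t^-)+\mathcal E(t^+)=2E_1-\frac2\pi\int\log(1+f^2)\,d\omega,\qquad f=\frac{y_n-x_n}{1+x_ny_n}. \tag{24}$$

From here on $C$ and $\gamma$ denote positive constants independent of $n$ and $\omega$. By (11) and (H),

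$$\mathcal E(t^+)\ge\gamma\,(\epsilon_n+\epsilon_{n+1})^2. \tag{25}$$

This is the attraction. We must show that the integral in (24) pays for the charge, up to an error smaller than (25).

### 5.1 The Cost of the Charge

The wall has a zero mode $\psi$ on the even sites, with $\psi(j+2)=-(t_j/t_{j+1})\psi(j)$. Its restriction spans the kernel of $T_{\le n}$, the Hamiltonian of the sites $j\le n$. Normalize it on those sites, and put

$$\alpha_n=t_n\psi(n)^2.$$

Then $\alpha_n^{1/n}\to\rho$. We claim that

$$\sigma(t^-)\le\alpha_n. \tag{26}$$

On reflection-even states, the Hamiltonian of $t^-$ is $H=T_{\le n}+t_n|n\rangle\langle n|$. If $H$ is not invertible there is nothing to prove. Otherwise put $\phi=H^{-1}\psi$.

The equations $H\phi=\psi$ on odd sites force the even part of $\phi$ to be a multiple $k\psi$. Pairing $H\phi=\psi$ with $\psi$ gives $k\alpha_n=1$. Therefore $\langle\psi,H^{-1}\psi\rangle=1/\alpha_n$, which proves (26).

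### 5.2 The Cancellation

By the spectral theorem we can write

$$y_n=\frac{\alpha_n}\omega+\omega u_n,\qquad x_n=\omega v_n,$$

with $u_n,v_n\ge0$. Two steps of (7) give

$$u_n=\Phi(u_{n-2};t_n,t_{n-1},t_{n-2},\alpha_{n-2}),\qquad v_n=\Phi(v_{n+2};t_n,t_{n+1},t_{n+2},0),$$

where

$$\Phi(u;s,s',s'',\alpha)=\frac{s\,s'^2\,(1+s''u)}{(s'^2+s''\alpha)\,\big[s'^2+s''\alpha+\omega^2(1+s''u)\big]}. \tag{27}$$

Note that $\Phi\le s(1+s''u)/s'^2$ and $0\le\partial_u\Phi\le ss''/s'^2$. In the tail the last ratio tends to $\rho^2<1$, so both recursions contract.

Restrict attention to $0<\omega\le1$. For any fixed $n$, the function $u_n$ is bounded, because zero lies in a gap of the essential spectrum of $T_{\le n}$. Iterating forward bounds $u_n$ uniformly in $n$ and $\omega$. Iterating from $+\infty$, starting with $v_j\le C/\omega^2$, does the same for $v_n$.

Let $u_*=x_c/\omega$ be the fixed point of $\Phi$ with vacuum parameters $(c,a,c,0)$. For bounded $u$, the map $\Phi$ is uniformly Lipschitz in its parameters. Hence

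$$|u_n-u_*|\le\rho^2|u_{n-2}-u_*|+C(\epsilon_n+\epsilon_{n-1}+\epsilon_{n-2}+\alpha_{n-2}),$$

$$|v_n-u_*|\le\rho^2|v_{n+2}-u_*|+C(\epsilon_n+\epsilon_{n+1}+\epsilon_{n+2}).$$

By (23) we can choose $\theta$ with

$$\rho_*<\theta<1/\rho,\qquad\rho^3\theta<\rho_*^4. \tag{28}$$

Both $\epsilon_n$ and $\alpha_n$ are $O(\theta^n)$. Summing the geometric series gives $|u_n-v_n|\le\xi_n\equiv C\theta^n$, and we may take $\xi_n\ge\alpha_n$.

Set $\omega_n=(\alpha_n/\xi_n)^{1/2}\le1$. For $\omega\le\omega_n$ we have

$$y_n-x_n\ge\frac{\alpha_n}\omega\Big(1-\frac{\omega^2}{\omega_n^2}\Big),\qquad1+x_ny_n\le1+C\alpha_n+C\omega^2.$$

Thus $f\ge(1-\zeta)\alpha_n/\omega$, where $\zeta=C(\alpha_n+\omega^2/\omega_n^2)$. It follows that

$$\log(1+f^2)\ge(1-2\zeta)\log\Big(1+\frac{\alpha_n^2}{\omega^2}\Big).$$

This is concavity of the logarithm when $2\zeta\le1$, and is trivial otherwise. Integrate over $(0,\omega_n)$, using $\int_0^\infty\log(1+\alpha^2/\omega^2)\,d\omega=\pi\alpha$ and $\log(1+z)\le z$. Discarding the nonnegative contribution of higher frequencies, we obtain

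$$\frac2\pi\int\log(1+f^2)\,d\omega\ge2\alpha_n-C\frac{\alpha_n^2}{\omega_n}=2\alpha_n-C\alpha_n^{3/2}\xi_n^{1/2}. \tag{29}$$

Now combine (24), (25), (26) and (29). The terms $2\alpha_n$ cancel, leaving

$$\mathcal E(t^-)+2\sigma(t^-)\le2E_1-\gamma(\epsilon_n+\epsilon_{n+1})^2+C\alpha_n^{3/2}\xi_n^{1/2}. \tag{30}$$

Along a subsequence of even $n$, the $n$th root of $(\epsilon_n+\epsilon_{n+1})^2$ tends to $\rho_*^2$. The $n$th root of the error tends to $(\rho^3\theta)^{1/2}$, which is smaller by (28). So (30) lies strictly below $2E_1$ for arbitrarily large separations. This proves part 1.

## 6. Ground States of Charged Rings

Cut a ring of even length at bond $m$, and put $n=m+L$. By (9),

$$\det(\omega+iT_{\rm ring})=\mathrm{tr}\,P_{m,n}\pm2\prod_jt_j=D_{m,n}\big(1+x_my_n+o(1)\big). \tag{31}$$

Deleting site $m+1$ from the ring or from the open piece leaves the same chain. By the Schur complement formula, the deletion divides either determinant by a number between $\omega$ and $\omega+C/\omega$. This supplies an integrable bound on the logarithm of their ratio.

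Consequently the neutral ring energy minus $Lw_0$ differs from $\mathcal E_{m,n}$ by a bounded amount. The difference tends to zero if the hoppings around the cut converge to a vacuum. In that case both the bracket in (31) and $\|P_{m,n}\|/D_{m,n}$ tend to $1+x_s^2$.

Take any finite-energy chain tending to $A$ at both ends, and close long pieces of it into rings. Their neutral excess energies converge to $\mathcal E$, by (13) and (31). Truncating an approximate eigenvector shows that their values of $\sigma$ are asymptotically no larger than that of the chain. Hence

$$\limsup_L\,(F_L-Lw_0)\le E_2. \tag{32}$$

Now take any sequence of charged ground states with $L\to\infty$. Normalize an eigenvector with eigenvalue $\sigma_L$ to have maximum modulus one, and label the sites so that this maximum is at the origin.

By (11) and (32), the sum of $w(t_j,t_{j+1})-w_0$ around the ring is bounded. The half of the ring opposite the origin therefore contains a stretch of length about $\sqrt L$ on which this sum is $O(L^{-1/2})$. Cut in the middle of that stretch, and apply the splitting principle.

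Since $L$ is even, the number of clusters that are walls is even. Two of them would cost at least $2E_1$, contradicting (32) and part 1. So there are none.

Along a further subsequence, the hoppings around the origin converge to a configuration $t^*$ with the same vacuum at both ends. After a shift we may take that vacuum to be $A$. The eigenvectors converge to a bounded nonzero solution of the eigenvalue equation. Its eigenvalue $\lim\sigma_L$ therefore belongs to the spectrum of $T(t^*)$. Thus

$$E_2\le\mathcal E(t^*)+2\sigma(t^*)\le\liminf\,(F_L-Lw_0)\le E_2. \tag{33}$$

So $t^*$ is a minimizer, and the ring energies converge. A cluster receding from the origin would add a fixed positive energy to the second member of (33), which is impossible. All bad bonds therefore remain in a bounded arc. The initial sequence and $\eta$ were arbitrary, so part 3 follows.

Finally, (14) gives $2\sigma(t^*)\le E_2<2(a-c)$. The essential spectrum of $T(t^*)$ is $\pm[a-c,a+c]$. Hence $\sigma(t^*)$ is an isolated eigenvalue, and its eigenvector decays exponentially. This proves part 2 and completes the proof of the theorem.

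Two consequences are immediate. Every filling of the two split zero modes costs at most $2\sigma$, so a pair of walls binds in every charge and spin state. This includes the neutral triplet, which was also found to be repulsive in [4]. Moreover, charge enters a long ring at a chemical potential no greater than $E_2/2$, strictly below the wall energy $E_1$.

The proof gives no useful numerical estimate of the binding energy. The margin in (3) vanishes in the continuum limit, and I expect the binding to be extremely weak there. Coulomb repulsion and quantum motion of the lattice lie outside the model, and could well undo it. I have not proved a converse to (3), or determined the ground state at finite doping.

An isolated wall keeps the fractional quantum numbers that counting assigns to it. But in the model where those numbers were first found, the two halves of a missing bond stay within a bounded distance of each other in the ground state, however long the chain.
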